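\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[The master equation in all degrees]{The master equation on moduli
spaces of curves in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\K}{\mathbb K}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\tr}{\triangle}
\newcommand{\cmod}{\overline{\mathcal M}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{ntheorem}{Theorem}
\newtheorem*{ucorollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

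\begin{abstract}
Costello showed that the quantum master equation in the Sen--Zwiebach algebra
has a unique normalised solution up to homotopy, among series whose terms have
the dimension of moduli space. We remove the restriction on dimension.
Solutions with non-zero pair of pants coefficient are classified by that
coefficient, one parameter for each $\kappa$ class and each odd Chern character
of the Hodge bundle, and arbitrary even homology classes on the moduli spaces
of closed surfaces.

More generally, with coefficients in a vector space with an inner product, and
modulo closed surfaces, homotopy classes of semisimple solutions are the same
as semisimple cohomological field theories. This is a chain level form of
Teleman's theorem. We also show that semisimplicity cannot be dropped.
\end{abstract}

\maketitle

\section{Notation}

The ground field $\K$ is any field of characteristic zero, and all homology and
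cohomology has coefficients in $\K$. Pairs $(g,n)$ satisfy $2g-2+n>0$. We write
$\kappa_i$ for the Arbarello--Cornalba classes on $\cmod_{g,n}$ and $\mathbb E$
for the Hodge bundle. The classes $\kappa_i$ and $\ch_i(\mathbb E)$, $i\ge1$,
are additive under gluing.

Throughout, $V$ is a vector space of dimension $r$ with a non-degenerate
symmetric form $\eta$, which we use to identify $V$ with its dual. The inverse
form is $\eta^{-1}\in V\otimes V$. Signs follow the Koszul rule, and edges of
graphs are odd.

\section{Acknowledgements}

Several of the ideas used here belong to others. Recovering low genus from high
genus by inverting the handle is due to Teleman \cite{Tel}, and is close to
Tillmann's group completion argument \cite{Til}. The passage from forms to
cohomology is the formality argument of \cite{DGMS,GNPR}. Marking a cell of a
tree is a device from operadic cyclic homology \cite{GK1}, and pruning a graph
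to its core is standard for graph complexes \cite{Wil}. The deformations in
section \ref{s:non} adapt a construction of Pandharipande and Zvonkine
\cite{PZ}.

\section{The master equation and cohomological field theories}

Let $\mc N_{g,n}$ be the Kimura--Stasheff--Voronov space \cite{KSV}. It
parameterises stable curves with a tangent ray at each marked point, and a ray
in the tensor product of the two tangent lines at each node. For $n\ge1$ it is
a compact manifold with corners. The quotient $X_{g,n}=\mc N_{g,n}/(S^1)^n$ is
an orbifold with corners, with interior $\mc M_{g,n}$. These spaces are a model
for the moduli of surfaces with parameterised boundary \cite[\S9]{Cos}.

Following \cite{SZ,Cos}, put
$$
\g_{g,n}=\bigl(C_*(\mc N_{g,n})\otimes
t_1^{-1}\cdots t_n^{-1}\K[t_1^{-1},\dots,t_n^{-1}]\otimes V^{\otimes n}
\bigr)_{S_n},\qquad \g=\prod_{g,n}\g_{g,n}.
$$
Here $C_*$ denotes normalised singular chains, and $t_i^{-k}$ has dimension
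$2k-2$. The differential is $d=\partial+\sum t_iD_i$, where $D_i$ is the $i$th
circle operator. Its homology on $\g_{g,n}$ is
$(H_*(\mc M_{g,n})\otimes V^{\otimes n})_{S_n}$.

To \emph{twist-sew} two marked points, take the residues in their variables
$t_i$, pair their vectors by $\eta$, and glue them with a full rotation. Summing
over pairs of points on one curve defines $\tr$. Summing over pairs on two
different curves defines the bracket $\{\ ,\ \}$. We orient the rotation as in
\cite[\S9]{Cos}, so that the fundamental chains of the $X_{g,n}$ formally solve
the equation below. With the differential $d+\tr$, the space $\g$ is an odd dg
Lie algebra. When $V=\K$ and $\eta(1,1)=1$, it is the connected part of the
Sen--Zwiebach algebra, with the factors $\lambda^{2g-2+n}$ suppressed.

We grade $\g$ by \emph{codimension}: an element of $\g_{g,n}$ of dimension $i$
has codimension $6g-6+2n-i$. Each of $d$, $\tr$ and the bracket raises
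codimension by one. The closed surfaces form a central ideal
$\mf z=\prod_{g\ge2}\g_{g,0}$, and we put $\g^+=\g/\mf z$.

\begin{definition}
A \emph{solution} is an even element $S$ of $\g$ or $\g^+$, not necessarily
homogeneous, such that
$$ dS+\tr S+\tfrac12\{S,S\}=0 . $$
A homotopy is a solution with coefficients in $\K[t,dt]$, polynomial in each
$(g,n)$. The differential twisted by $S$ is $d_S=d+\tr+\{S,-\}$.
\end{definition}

Let $\Pi$ take the coefficient of $t_1^{-1}\cdots t_n^{-1}$ and push it forward
to $\cmod_{g,n}$. Rotations become degenerate there, so $\Pi$ is a chain map
which kills $\tr$ and the bracket. It therefore sends solutions, and
$d_S$-cocycles, to cycles. Using Poincar\'e duality, and multiplying by $n!$ to
pass to invariants, we regard their classes as elements of
$(H^*(\cmod_{g,n})\otimes V^{\otimes n})^{S_n}$. For a solution $S$ we call
these classes $\Omega(S)_{g,n}$. They depend only on the homotopy class of $S$.

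\begin{definition}
A \emph{cohomological field theory} (CohFT) is a family of classes
$\Omega_{g,n}\in(H^{\mathrm{even}}(\cmod_{g,n})\otimes V^{\otimes n})^{S_n}$,
$n\ge1$, with the following property. The pull-back of $\Omega_{g,n}$ to a
boundary divisor is the $\eta$-contraction of $\Omega_{g-1,n+2}$ in the
non-separating case, and of $\Omega_{g_1,n_1}\times\Omega_{g_2,n_2}$ in the
separating case. No unit axiom is imposed.
\end{definition}

The degree zero part $\omega$ of a CohFT is a \emph{topological field theory}
(TFT). A TFT is the same as a commutative associative product on $V$ for which
$\eta$ is invariant. If $h\in V$ is the product applied to $\eta^{-1}$, then
$\omega_{g,n}(v_1,\dots,v_n)=\eta(h^gv_1\cdots v_{n-1},v_n)$. The theory is
\emph{semisimple} if $V$ becomes the algebra $\K^r$ after extending $\K$. In
that case $h$ is invertible. We write $\Def^k(\omega)$ for the space of families
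of classes of degree $k$ which satisfy the CohFT axioms linearised at $\omega$.

We will see that $\Omega(S)$ is always a CohFT. A solution $S$ is called
semisimple if $\Omega(S)$ is.

\section{Informal outline of the results}

\subsection{The Sen--Zwiebach algebra}
Let $V=\K$ with $\eta(1,1)=1$, and put $c(S)=\Omega(S)_{0,3}\in\K$. Theorem 1 of
\cite{Cos} says that there is exactly one homotopy class of solutions of
codimension zero with $c(S)=1$. Theorem 2 of \cite{Cos} says that it maps to the
fundamental class of Deligne--Mumford space. Our first result makes no
assumption on codimension.

\begin{ntheorem}\label{t:one}
Let $V=\K$, and let $S\in\g$ be a solution with $c=c(S)\neq0$.
\begin{enumerate}
\item There are unique $a_i,b_j\in\K$ such that, for all $g$ and all $n\ge1$,
$$
\Omega(S)_{g,n}=c^{2g-2+n}\exp\Bigl(\sum_{i\ge1}a_i\kappa_i
+\sum_{j\ge1}b_j\ch_{2j-1}(\mathbb E)\Bigr).
$$
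\item Every choice of $c\neq0$ and of sequences $a$ and $b$ occurs.
\item The homotopy classes of solutions with given $(c,a,b)$ form a torsor
under $\prod_{g\ge2}H_{\mathrm{even}}(\mc M_g)$, which acts by adding cycles to
the terms $S_{g,0}$.
\end{enumerate}
\end{ntheorem}

In codimension zero we have $a=b=0$, and there is no freedom in (3) because
$H_{6g-6}(\mc M_g)=0$. This is Costello's case. His construction of a potential
from a TCFT takes a solution as its input, and Theorem \ref{t:one} lists all the
inputs with $c\ne0$.

\subsection{Higher rank}
Theorem \ref{t:one} is deduced from a statement valid for every $V$.

\begin{ntheorem}\label{t:two}
The map $S\mapsto\Omega(S)$ is a bijection from homotopy classes of semisimple
solutions in $\g^+$ to semisimple CohFTs on $(V,\eta)$.
\end{ntheorem}

Every TFT $\omega$ is $\Omega(S_\omega)$ for a solution $S_\omega\in\g^+$ of
codimension zero, unique up to homotopy (Lemma \ref{l:min}). Let $H^k(\omega)$
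be the cohomology of $(\g^+,d_{S_\omega})$ in codimension $k$. The main work is
to calculate it.

\begin{ntheorem}\label{t:three}
\begin{enumerate}
\item If $\omega$ is semisimple, then $H^k(\omega)=0$ for $k$ odd or negative.
For $i\ge0$, the map $\Pi:H^{2i}(\omega)\to\Def^{2i}(\omega)$ is an isomorphism,
and both spaces have dimension
$$ r+\tfrac12\,r\bigl(r-(-1)^i\bigr). $$
\item If $\omega$ is not semisimple, then $\dim H^k(\omega)$ is unbounded in $k$.
\end{enumerate}
\end{ntheorem}

This also determines the Batalin--Vilkovisky cohomology in a range. For $V=\K$,
let $\mf F^+=\Sym(\bigoplus_{n\ge1}\g_{g,n})$ be the Sen--Zwiebach algebra modulo
closed surfaces. Let $\mf F^+_\chi$ be the part where $\sum(2g-2+n)=\chi$.

\begin{ucorollary}
For $k<\chi$, the cohomology of $(\mf F^+_\chi,d+\tr)$ in codimension $k$ is
isomorphic to the degree $k$ part of the free polynomial algebra on the symbols
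$\kappa_i$ and $\ch_{2j-1}$, of degrees $2i$ and $4j-2$, for $i,j\ge1$.
\end{ucorollary}

\begin{remarks}
(1) Theorem \ref{t:two} is false without semisimplicity
(Proposition \ref{p:counter}).

(2) We do not classify the rank one solutions with $c=0$. By Theorem
\ref{t:three}(2), their first order deformation spaces at $S=0$ have unbounded
dimension. We do not know whether such solutions in $\g^+$ are determined by
their CohFTs.
\end{remarks}

\subsection{The idea of the proof}
Costello's argument needs only the vanishing of the top two homology groups of
$\mc M_{g,n}/S_n$. In higher codimension the obstruction groups involve all of
the unstable homology of moduli space, which is unknown. We show that almost all
of it cancels under the twisted differential.

Poincar\'e duality turns the twisted complex into a complex of graphs whose
vertices carry homology classes of mapping class groups. The differential
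contracts and cuts edges. A chain of bivalent vertices is a bar construction
over the algebra of surfaces with two boundaries. At a leg the handle acts by
the invertible element $h$, and this invertibility travels along the bar
constructions to every vertex. So unstable homology can be replaced by stable
homology. What is left is commutative algebra, together with one acyclicity
theorem for Kontsevich's graph complex.

\subsection{Relations with earlier work}
Explicit forms of the codimension zero solution were found by Costello and
Zwiebach \cite{CZ}, by C\u ald\u araru, Costello and Tu \cite{CCT}, and by Yu
\cite{Yu}. Tu \cite{Tu} expressed the fundamental classes of the
Deligne--Mumford spaces through it. He and Yang \cite{HY} obtain the descendants
of all semisimple CohFTs with flat unit from that one solution, by varying the
$A_\infty$ algebra and splitting on which it acts.

Teleman \cite{Tel} classified semisimple CohFTs, and in rank one proved the
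exponential formula conjectured by Manin and Zograf \cite{MZ}. His theorem
concerns cohomology classes, and he sets chain level theories aside. The
description of the possible classes $\Omega(S)$, and of $\Def^{2i}(\omega)$, is
thus due to him, although we do not use it. The new assertions are that these
classes determine the chains up to homotopy, and that there is no other twisted
cohomology.

Dotsenko, Shadrin, Vaintrob and Vallette \cite{DSVV} introduced homotopy CohFTs.
The algebra $\g(H)$ below is a version of their Lie algebra. They find
Givental's Lie algebra as the homology of a universal complex of symmetries,
whereas we calculate the deformation complex of each semisimple theory.

Steinebrunner \cite{Ste} uses a genus filtration of the surface category to
obtain a spectral sequence converging to the homology of $MTSO_2$, and relates
it to the spectral sequence of Khoroshkin, Willwacher and \v Zivkovi\'c
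\cite{KWZ}. This is an analogue, for invertible theories of smooth surfaces, of
the rank one case of Theorem \ref{t:three}(1). We use \cite{KWZ} but not
\cite{Ste}.

\section{Graph models for the master equation}

We will use two facts about moduli spaces.

\begin{itemize}
\item[(A)] (Harer \cite{Har2}.) For $n\ge1$, the group $H^k_c(\mc M_{g,n})$
vanishes if $g\geq1$ and $k<2g-2+n$, or if $g=0$ and $k<n-3$.
\item[(B)] (Harer \cite{Har1}, Madsen--Weiss \cite{MW}, Looijenga \cite{Loo}.)
If $g$ is large in terms of $q$, then in degrees at most $q$ we have
$H^*(\mc N_{g,n})=\K[\kappa_1,\kappa_2,\dots]$ and
$H^*(\mc M_{g,n})=\K[\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_n]$.
\end{itemize}

Call a morphism of the Lie algebras below a \emph{weak equivalence} if it
preserves $(g,n)$ and codimension, and is a $d$-quasi-isomorphism for each
$(g,n)$. The filtration by $3g-2+n$ is complete, additive under the bracket, and
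strictly raised by $\tr$. So a weak equivalence induces quasi-isomorphisms of
twisted complexes. By the Goldman--Millson theorem it also induces a bijection
on homotopy classes of solutions, and likewise for solutions of codimension
zero. The same holds for filtered $L_\infty$ quasi-isomorphisms
\cite[\S8.1]{Cos}, \cite{DR}.

\subsection{Graphs}
In this subsection and the next, $\K$ contains $\mathbb R$, and forms and
currents are tensored with $\K$ over $\mathbb R$.

Let $\Gamma$ be a connected stable graph, with edge set $E$ and unlabelled legs
$L$. Automorphisms may permute the legs. Put
$$
\mc N_\Gamma=\prod_v\mc N_{g_v,n_v},\qquad
\cmod_\Gamma=\prod_v\cmod_{g_v,n_v},\qquad
X_\Gamma=\mc N_\Gamma/\mathbb T_\Gamma .
$$
The torus $\mathbb T_\Gamma$ has one circle for each leg and one antidiagonal
circle for each edge. The $X_\Gamma$ are the faces of the $X_{g,n}$, and
$X_\Gamma\to\cmod_\Gamma$ is a principal $(S^1)^E$-bundle. Write $\Gamma/e$ for
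the contraction of an edge, and $\Gamma\setminus e$ for the result of cutting it
into two legs. There is a gluing map $X_\Gamma\to X_{\Gamma/e}$ and a circle
bundle $X_\Gamma\to X_{\Gamma\setminus e}$. Both cover maps of the spaces
$\cmod$.

Let $F(\Gamma)$ be one of the following four complexes:
\begin{itemize}
\item $\mc A_X$, the forms on $X_\Gamma$;
\item $\mc A$, the forms on $\cmod_\Gamma$;
\item $\mc Z$, the $d^c$-closed forms on $\cmod_\Gamma$;
\item $H$, the cohomology of $\cmod_\Gamma$.
\end{itemize}
Define
$$
\g(F)=\prod_\Gamma\bigl(F(\Gamma)\otimes\det E\otimes V^{\otimes L}
\bigr)^{\Aut\Gamma},
$$
graded by form degree plus number of edges. For edges ordered as
$e_1,e_2,\dots$, put
\begin{align*}
(df)(\Gamma)&=\pm d_{dR}f(\Gamma)-\sum_i(-1)^{i-1}f(\Gamma/e_i),\\
(\tr f)(\Gamma)&=\sum_{e_i\text{ non-separating}}(-1)^{i-1}
 f(\Gamma\setminus e_i),\\
\{f,f'\}(\Gamma)&=\sum_{\Gamma\setminus e_i=\Gamma'\sqcup\Gamma''}(-1)^{i-1}
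 \bigl(f(\Gamma')\times f'(\Gamma'')+f(\Gamma'')\times f'(\Gamma')\bigr).
\end{align*}
Pull-backs, Koszul signs, and contraction of the two new legs by $\eta$ are
understood. With $d$ alone, this is a Feynman transform in the sense of
\cite{GK2}.

In $\g(H)^+$, the master equation evaluated on graphs with one edge says exactly
that the one-vertex components form a CohFT. Conversely, a CohFT placed on the
one-vertex graphs is a solution. A TFT, viewed as a family of constant
functions, is a solution in all four algebras $\g(F)^+$.

\subsection{Comparison with chains}

\begin{proposition}\label{p:compare}
There is a chain of weak equivalences
$$
\g\leftarrow\g^{sm}\to\g^{cur}\overset{\Phi}{\leftarrow}\g(\mc A_X)
\leftarrow\g(\mc A)\leftarrow\g(\mc Z)\to\g(H).
$$
Under it, $\Pi$ corresponds to taking the one-vertex components in $\g(H)$.
\end{proposition}

\begin{proof}
Let $\g^{sm}\subset\g$ be defined by smooth simplices. For $n=0$ we use images
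of smooth simplices in a finite cover which is a manifold with corners. Let
$\g^{cur}_{g,n}$ be the $S_n$-coinvariants of $V^{\otimes n}$ tensored with the
currents on $X_{g,n}$, that is, with the continuous dual of the forms. To
twist-sew currents, pull back along $X_\Gamma\to X_{\Gamma\setminus e}$ and push
forward along $X_\Gamma\to X_{\Gamma/e}$, where $\Gamma$ has one edge.

The map $\g^{sm}\to\g^{cur}$ integrates over the coefficient of
$t_1^{-1}\cdots t_n^{-1}$. Forms on $X_{g,n}$ integrate to zero over the image
of $D_i$, so this is a chain map. It commutes with twist-sewing by Fubini's
theorem. It induces the usual isomorphism from equivariant homology to the
homology of the quotient, since the torus acts with finite stabilisers.

An ordering of $E$ orients $X_\Gamma$, with the circles placed first. Let
$\xi_\Gamma:X_\Gamma\to X_{g,n}$ be the gluing map, and set
$$
\Phi(f)=\sum_\Gamma\frac1{|\Aut\Gamma|}\,
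(\xi_\Gamma)_*\bigl([X_\Gamma]\cap f(\Gamma)\bigr).
$$
Place the edge $e$ first in the ordering. The face $X_\Gamma$ occurs in
$\partial[X_{\Gamma/e}]$ with sign $-1$, because the outward normal points
towards the origin of the smoothing parameter. So Stokes' theorem shows that
$\Phi$ commutes with $d$. The pull-back of $[X_{\Gamma\setminus e}]$ is
$[X_\Gamma]$. A graph with a chosen edge is the same as a graph, with one or two
components, with a chosen pair of legs to be joined. So $\Phi$ commutes with
$\tr$ and the bracket.

For $F=\mc A_X$ or $\mc A$, the complex $(\g(F)_{g,n},d)$ is the standard complex
of forms on closed strata, which computes
$(H^*_c(\mc M_{g,n})\otimes V^{\otimes n})^{S_n}$. The compactly supported forms
on $\mc M_{g,n}$, placed on the one-vertex graph, map quasi-isomorphically to
both. On these forms $\Phi$ is Poincar\'e duality. Thus $\Phi$ and
$\g(\mc A)\to\g(\mc A_X)$ are weak equivalences.

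The maps $\mc A\leftarrow\mc Z\to H$ commute with holomorphic pull-backs and
external products. They are quasi-isomorphisms by the $dd^c$-lemma on the
compact K\"ahler orbifolds $\cmod_\Gamma$ \cite{DGMS,GNPR}.

Finally, let $f\in\g(\mc A)$, and push $\Phi(f)$ forward to $\cmod_{g,n}$. The
term of a graph with an edge vanishes, because its integrand is pulled back from
$\cmod_\Gamma$ along a map with fibres of positive dimension. Only the one-vertex
term is left, which gives the claim about $\Pi$.
\end{proof}

The CohFT axioms can be checked after extending the field. It follows that
$\Omega(S)$ is a CohFT for every solution over every $\K$.

\subsection{The minimal model}
Let $\K$ be arbitrary again. Choose homogeneous contractions of the complexes
$(\g_{g,n},d)$ onto their homology. Homotopy transfer gives an $L_\infty$ algebra
$$
\h=\prod_{n\ge1,\ g}\bigl(H^*_c(\mc M_{g,n})\otimes V^{\otimes n}\bigr)_{S_n}
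$$
with a filtered quasi-isomorphism to $\g^+$. Its operations are graded symmetric,
raise codimension by one, and are additive in $2g-2+n$. By (A), each $\h^k$ is
finite dimensional, and $\h=\prod_{k\ge0}\h^k$ with $\h^0=\Sym^3V$.

\begin{lemma}\label{l:min}
The map $\Omega$ is a bijection from homotopy classes of codimension zero
solutions in $\g^+$ to TFTs. The groups $H^k(\omega)$ are finite dimensional,
vanish for $k<0$, and commute with extension of $\K$.
\end{lemma}

\begin{proof}
As $\h^{-1}=0$, these homotopy classes are just the solutions in $\h^0=\Sym^3V$.
We can test whether an element is a solution after extending $\K$. Proposition
\ref{p:compare} then shows that the solutions are the tensors $\omega_{0,3}/3!$,
since the degree zero solutions in $\g(H)^+$ are the TFTs. The groups
$H^k(\omega)$ are computed by twisting $\h$, which gives the remaining claims.
\end{proof}

\section{Inverting the handle}\label{s:handle}

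In sections \ref{s:handle}--\ref{s:coh} we prove Theorem \ref{t:three}(1). By
Lemma \ref{l:min} we may assume that $\K$ is algebraically closed and contains
$\mathbb R$. Fix a semisimple $\omega$.

\subsection{The complex $T$}
Put $P(n)=\bigoplus_gH_*(\mc N_{g,n})$, for $n\ge1$. Let $A$ be the graded dual
of the Hopf algebra $\K[\kappa_1,\kappa_2,\dots]$, in which the $\kappa_i$ are
primitive. Then $A=\K[x_1,x_2,\dots]$, with $x_i$ of degree $2i$. Put
$\Lambda=A[\sigma^{\pm1}]$, with $\sigma$ of degree zero, and define
$$
\rho:P(n)\to\Lambda,\qquad \theta:\Lambda\to V
$$
as follows. The map $\rho$ sends a class in genus $g$ to $\sigma^g$ times the
functional which evaluates polynomials in the $\kappa_i$ on that class. Since
the $\kappa_i$ are additive, $\rho$ turns the gluing of two surfaces into the
product, and self-gluing into multiplication by $\sigma$. The map $\theta$ is
the algebra homomorphism with $\theta(\sigma)=h$ and $\theta(x_i)=0$.

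Let $T$ be spanned, modulo isomorphism and multilinearity, by connected stable
graphs with at least one leg, equipped with:
\begin{itemize}
\item an ordering of the edges, up to sign;
\item a class in $H_*(\mc N_{g_v,n_v})$ at each vertex, and a vector of $V$ on
each leg;
\item a class in $H_{2m_x}(BS^1)$ on each edge or leg $x$, where reversing an
edge multiplies this class by $(-1)^{m_x}$.
\end{itemize}
Call $x$ \emph{heavy} if $m_x>0$. Let $p$ be the number of edges, $q$ the total
degree of the vertex classes, and $m=\sum m_x$. A \emph{leaf} is a vertex with
exactly one edge, which is not a loop, and any number of legs. The differential
is
$$
\partial=\sum_i(-1)^{i-1}(\mathrm{con}_{e_i}-\mathrm{cut}_{e_i}),
$$
where the terms are as follows.
\begin{itemize}
\item $\mathrm{con}_e$ contracts $e$ and glues the vertex classes. It is zero if
$e$ is heavy.
\item If $e$ is non-separating, $\mathrm{cut}_e$ cuts it into two legs. It puts
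$\eta^{-1}$ on them, and applies the coproduct to the class on $e$.
\item If $e$ is separating, $\mathrm{cut}_e$ is a sum over those ends of $e$
which are leaves without heavy legs. Such a leaf, with class $z$ and leg vectors
$v_1,\dots,v_j$, is removed. The edge $e$ becomes a leg, keeps its class, and
receives the vector $\theta(\rho z)v_1\cdots v_j$.
\end{itemize}
The differential lowers $p$ and preserves $q$ and $m$. Write $T^{q,m}$ for the
corresponding summand.

\begin{lemma}\label{l:ss}
We have $\dim H^k(\omega)\le\sum_{p+q+2m=k}\dim H_p(T^{q,m})$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:compare}, we may compute $H^*(\omega)$ in $\g(\mc A_X)^+$
twisted by $\omega$. Replace the forms on $X_\Gamma$ by the Cartan model
$$
\Sym(\operatorname{Lie}\mathbb T_\Gamma)^*\otimes
\mc A(\mc N_\Gamma)^{\mathbb T_\Gamma}.
$$
The inclusion of the basic forms is a quasi-isomorphism, as the action is
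locally free. It commutes with the twisted differential, whose terms come from
equivariant maps of the pairs $(\mc N_\Gamma,\mathbb T_\Gamma)$.

Filter by $p+2m$, where $m$ is the polynomial degree. The de Rham differential
preserves this number, the graph terms raise it by one, and the Cartan term
raises it by two. We get a first quadrant spectral sequence. Its $E_1$ term
replaces forms on $\mc N_\Gamma$ by cohomology, and is the dual of
$(T,-\partial)$. Only leaves are removed by separating cuts, because $\omega$ is
supported on one-vertex graphs.
\end{proof}

\subsection{Surfaces with two boundaries}
Gluing makes $R=\K\oplus P(2)$ an augmented associative algebra. It acts on
$P(n)$ at each marked point, $\rho$ extends to an algebra map $R\to\Lambda$, and
$R$ acts on $V$ through $\theta\rho$. We also write $\sigma\in R$ for the class
of a point in $\mc N_{1,2}$. Call an $R$-module \emph{torsion} if $\sigma$ acts
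on it locally nilpotently. The augmentation module $\K$ is torsion.

\begin{lemma}\label{l:loc}
\begin{enumerate}
\item The kernel and cokernel of $\rho:P(n)\to\Lambda$ are torsion for each of
the $n$ actions.
\item If $M$ is torsion and $N$ is a $\Lambda$-module, then $\Tor^R_*(M,N)=0$.
The same holds with the sides exchanged.
\item If $N$ is a $\Lambda$-bimodule, then $HH_*(R,N)\to HH_*(\Lambda,N)$ is an
isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
By (B), $\rho$ is bijective in a given degree once the genus is large. As
$\sigma$ raises the genus and preserves the degree, (1) follows.

For the same reason $\Lambda$, as a left $R$-module, is the colimit of
$R\to R\to\cdots$ under right multiplication by $\sigma$. So it is flat, and
$M\otimes_R\Lambda$ is the colimit of $M$ under $\sigma$. The same holds on the
other side. In particular $\Lambda\otimes_R\Lambda=\Lambda$. Flat base change
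gives $\Tor^R(M,N)=\Tor^\Lambda(M\otimes_R\Lambda,N)$, which proves (2). Flat base
change from $R\otimes R^{op}$ to $\Lambda\otimes\Lambda$ proves (3).
\end{proof}

Define $T^\st$ like the $m=0$ part of $T$, but with an arbitrary element of
$\Lambda$ at each vertex, and with no genus labels or stability condition.
Contracting a loop multiplies by $\sigma$. Then $\rho$ gives a chain map
$T^{*,0}\to T^\st$.

\begin{proposition}\label{p:stable}
The map $T^{*,0}\to T^\st$ is a quasi-isomorphism. For $m>0$, the homology of
$T^{*,m}$ lies in $p=q=0$. It is $\Sym^2V$ for $m$ odd and $\bigwedge^2V$ for $m$
even.
\end{proposition}

\begin{proof}
Filter both complexes by $b_1(\Gamma)$ plus the number of vertices which are not
bivalent. Here valence counts legs as well as half-edges. No term of $\partial$
increases this number. The terms which preserve it are the contraction of a
non-loop edge at a bivalent vertex, and the removal of a bivalent leaf. We study
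the associated graded complex.

\emph{Graphs with a vertex which is not bivalent.} Smoothing the bivalent
vertices gives a graph $\Gamma_0$, whose edges and legs we call \emph{strands}.
The graded differential preserves $\Gamma_0$ and the sequence of positive
numbers $m_x$ along each strand. Fix these data. Taking coinvariants for their
finite automorphism group is exact, so we may ignore it. Put
$$
M=\bigotimes_{v\in\Gamma_0}P(n_v)\otimes V^{\otimes L}.
$$
Each end of each strand gives an action of $R$ on $M$; at the outer end of a leg
it is the action on $V$. Up to a shift, our complex is the total complex of the
following bar constructions on $M$.

A strand with nothing heavy on it gives the normalised Hochschild complex of $R$
for the actions at its two ends. A tensor in $P(2)^{\otimes j}$ records $j$
bivalent vertices. On a leg, the outermost face map is the removal of the last
vertex. A strand containing something heavy gives a bar complex $B(-,R,\K)$ at
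each end, because a heavy edge cannot be contracted. It also gives a positive
length bar complex of $R$ between each two consecutive heavy elements.

Call a vertex of $\Gamma_0$ \emph{reached} if it is joined to the outer end of a
leg by strands with nothing heavy on them. Order the reached vertices so that
each is joined by one such strand to an outer end or to an earlier vertex. In
this order, replace $P(n_v)$ by $\Lambda$ using $\rho$. Each step is a
quasi-isomorphism. Indeed, put the kernel or cokernel of $\rho$ at $v$, and
filter by the bar degrees in all other strands. The graded pieces are sums of
bar complexes between a torsion module and either $\Lambda$ or $V$. They are
acyclic by Lemma \ref{l:loc}(1) and (2).

If $m=0$, every vertex is reached, since $\Gamma_0$ is connected and has a leg.
Now replace $R$ by $\Lambda$, one strand at a time. By Lemma \ref{l:loc}(3) and
the same filtration, these steps are also quasi-isomorphisms. The result is the
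corresponding graded piece of $T^\st$.

If $m>0$, connectedness gives a strand containing something heavy, one of whose
ends is a reached vertex or an outer end. There we have a complex $B(N,R,\K)$
with $N$ a $\Lambda$-module. It is acyclic by Lemma \ref{l:loc}(2), and hence so
is the whole piece.

\emph{Graphs with only bivalent vertices.} These are paths with two legs. We
orient them, and take coinvariants for reversal afterwards. For $m=0$ we get
$B(V,R,V)/(V\otimes V)$, shifted down by one, since a path has at least one
vertex. Lemma \ref{l:loc}(3) compares this with its analogue for $\Lambda$. If
there are at least two heavy elements, the complex has the acyclic tensor factor
$B(V,R,\K)$. If there is exactly one, the complex is
$$
\bigl(B(V,R,\K)\otimes B(\K,R,V)\bigr)/(V\otimes V),
$$
shifted down by one. Its homology is $V\otimes V$, in $p=q=0$.

To find the action of reversal, consider a one-vertex path with class $\sigma^g$
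and leg vectors $v,w$. The isomorphism sends it to $v\otimes h^gw$ if the first
leg is heavy, and to $-h^gv\otimes w$ if the second is. The relative sign is
forced by the boundary of a two-vertex path with a heavy edge. Reversal
multiplies the heavy class by $(-1)^m$, so it acts by
$v\otimes w\mapsto(-1)^{m+1}w\otimes v$. This gives the stated coinvariants.

The filtration is bounded below and exhaustive, so the proposition follows.
\end{proof}

\section{The stable complex}

Let $\widehat T$ be defined like $T^\st$, but allowing graphs without legs. The
quotient $\widehat T/T^\st$ is the complex $\widehat T$ for $V=0$. We will
calculate the homology of $\widehat T$ for every semisimple $V$, including $0$.
The trees form a subcomplex $\widehat T_0$, which we treat first.

\subsection{Rooted trees}
Let $C$ be the complex of trees with a chosen root vertex, in which the root is
never removed. Each branch at the root is either a leg, or an edge followed by a
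rooted tree. Writing $\mathsf s$ for suspension, we therefore have
$$
C=\Lambda\otimes\Sym W,\qquad W=V\oplus\mathsf sC .
$$
Extend $\theta$ to an algebra map $C\to V$ which is the identity on legs and
zero on trees with an edge. The differential is the $\Lambda$-linear derivation
with
\begin{equation}\label{e:tree}
\partial v=0,\qquad
\partial(\mathsf sz)=z-\iota\theta(z)-\mathsf s\partial z .
\end{equation}
Here $\iota:V\subset W\subset C$ is the inclusion. The first two terms on the
right contract and cut the edge at the root.

We have $\theta\partial=0$ and $\theta\iota=\mathrm{id}$. Equation
\eqref{e:tree} says that $z\mapsto\mathsf sz$ is a homotopy between the identity
and $\iota\theta$. Thus $\theta:C\to V$ is a quasi-isomorphism, and $C$ is a free
resolution of the $\Lambda$-algebra $V$.

\subsection{Trees}

\begin{lemma}\label{l:trees}
For $q>0$, the homology of $\widehat T_0$ lies in $p=0$. It has dimension $r$ if
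$q$ is even, and vanishes if $q$ is odd. For $q=0$ it is finite dimensional, lies
in $p=0,1$, and has Euler characteristic $\binom{r+1}2+r$.
\end{lemma}

\begin{proof}
Regard a tree as a contractible cell complex. Its $0$-cells are the vertices and
the outer ends of legs, and its $1$-cells are the edges and legs. Each term of
$\partial$ comes with a cellular map. A contraction collapses the edge. A cut
collapses the leaf, with its legs, to the outer end of the new leg. Taking
coefficients in cellular chains gives an exact sequence
$$
0\to T^{(1)}\to T^{(0)}\to\widehat T_0\to0,
$$
where $T^{(j)}$ is spanned by trees with a marked oriented $j$-cell.

Give $W$ the differential of the cone of $\theta$, so that it is acyclic. A tree
with a marked $1$-cell is a pair of branches, not both legs. So $T^{(1)}$ is
$(W\otimes W)/(V\otimes V)$, shifted down by one, modulo reversal. Reversal
changes the sign of the marked cell. As in the last part of the proof of
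Proposition \ref{p:stable}, the homology is $\Sym^2V$, in $p=q=0$.

The trees with a marked outer end form a subcomplex $T^{L}\subset T^{(0)}$. The
quotient is $C$, whose homology is $V$ in $p=q=0$. To calculate $H_*(T^L)$,
consider
$$
\mathbb L=V\otimes_C\Omega^1_{C/\Lambda}=V\otimes W .
$$
By \eqref{e:tree}, the differential of $v\otimes\mathsf sz$ has three parts. One
is $-v\otimes\mathsf s\partial z$. One lies in $V\otimes V$. The third occurs
when the root of $z$ has exactly one edge. It removes the root, and multiplies
$v$ by the decorations of the root and its legs. In $T^L$, this is the cut which
passes the mark to the new leg. Hence $\mathbb L/(V\otimes V)$ is the suspension
of $T^L$.

Now $\mathbb L$ is the cotangent complex of $V$ over $\Lambda$. Since $V$ is
\'etale over $\K$, and $\Lambda$ is a localised polynomial ring, the transitivity
triangle shows that its homology is $V\otimes_\Lambda\Omega^1_\Lambda$, in degree
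one. Thus $H_*(T^L)$ lies in $p=0$, and is an extension of $V\otimes V$ by
$V\otimes\langle d\sigma,dx_1,dx_2,\dots\rangle$.

The long exact sequence now gives the lemma. For $q=0$, the Euler characteristic
is $(r^2+r)+r-\binom{r+1}2=\binom{r+1}2+r$.
\end{proof}

\subsection{Graphs with cycles}
We need the following result about connected undecorated graphs with odd edges,
no legs and no loops. Give their span the differential which contracts edges,
subtracts the removals of leaves, and subtracts the deletions of non-separating
edges.

\begin{itemize}
\item[(C)] This complex is acyclic \cite[\S3.2]{KWZ}, and so is its subcomplex of
trees \cite[Proposition 3.4]{Wil}.
\end{itemize}

The first statement is dual to the acyclicity of the loop-free connected complex
$\mathrm{fGCc}_0$ under $\delta+\nabla$. Multiplying the deletion term by a
non-zero constant does not matter, as we can rescale graphs according to $b_1$.

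\begin{lemma}\label{l:cycles}
The homology of $\widehat T/\widehat T_0$ has dimension $r$, and lies in $p=1$,
$q=0$.
\end{lemma}

\begin{proof}
Let $U$ be spanned by connected graphs with $b_1\ge1$ and no legs, with an
element of $V$ at each vertex. Define $\widehat T/\widehat T_0\to U$ by applying
$\theta$ at each vertex and multiplying in the vectors on its legs. The
differential descends to $U$. In $U$, the contraction and the cut of a loop
cancel, as both multiply by $h$. The contraction and the cut of the edge at a
leaf also cancel.

The \emph{core} of a graph is obtained by deleting the legs and repeatedly
removing leaves. Filter by the number of edges in the core. A graded piece of
$\widehat T/\widehat T_0$ has one copy of $C$ at each vertex of the core. A graded
piece of $U$ has instead one copy of $C'=V\otimes\Sym(\mathsf sC')$. The
differential of $C'$ is again given by \eqref{e:tree}, where $\iota$ now includes
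$V$ as the one-vertex trees. So the same homotopy shows that $C'\simeq V$,
compatibly with $C\simeq V$. Hence $\widehat T/\widehat T_0\to U$ is a
quasi-isomorphism.

Let $\operatorname{gr}U$ be the graded complex for the filtration by $b_1$. Let
$U^{\ge2}\subset\operatorname{gr}U$ be the subcomplex of graphs without univalent
vertices. The core filtration also shows that this inclusion is a
quasi-isomorphism.

Let $\pi_1,\dots,\pi_r$ be the primitive idempotents of $V$. Then
$\eta^{-1}=\sum h_i\pi_i\otimes\pi_i$, with each $h_i\neq0$. View the $\pi_i$ as
colours of the vertices. Call an edge \emph{inert} if it is a loop or joins two
different colours. Inert edges contribute nothing to $\partial$. A graph with
parallel edges is zero, as it has an odd automorphism, so contraction creates no
loops. Thus $U$ and $U^{\ge2}$ split according to the number of loops and the
number of two-coloured edges. The summand of $U$ with no inert edges is acyclic
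by (C), applied to each colour.

For the other summands we work in $U^{\ge2}$. An \emph{inert end} is either a
loop, or one half of a two-coloured edge. Given an inert end at a vertex $v$,
move it to a new vertex of the same colour, and join that vertex to $v$ by a new
edge, placed first. Let $\tau$ be the sum of these operations over all inert
ends. It creates no univalent vertex, unless the graph consists of one vertex and
one loop. Contracting the new edge undoes the operation, and all other
contractions anticommute with it. So $\partial\tau+\tau\partial$ is
multiplication by the number of inert ends.

Every summand is therefore acyclic, apart from the span of the $r$ graphs with
one vertex and one loop. These are a direct summand of $U^{\ge2}$, since they are
its only graphs with $b_1=1$ that contain a loop. They all lie in $p=1$, so they
survive in the spectral sequence of the filtration by $b_1$.
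\end{proof}

\section{The twisted cohomology}\label{s:coh}

\begin{proposition}\label{p:T}
We have $H_p(T^{q,m})=0$ for $p>0$, and
$$
\dim H_0(T^{q,m})=\begin{cases}
\binom{r+1}2& q=m=0,\\
r& q>0\text{ even},\ m=0,\\
\frac12r(r-(-1)^m)& q=0,\ m>0,\\
0&\text{otherwise.}
\end{cases}
$$
\end{proposition}

\begin{proof}
Lemmas \ref{l:trees} and \ref{l:cycles} show that $\widehat T$ is acyclic when
$V=0$. So $T^\st\to\widehat T$ is a quasi-isomorphism for every $V$. Together with
Proposition \ref{p:stable}, these lemmas settle every case except $q=m=0$. In
that case they show that the homology lies in $p=0,1$, and that
$$
\dim H_0-\dim H_1=\tbinom{r+1}2 .
$$

The dual of $H_0(T^{0,0})$ is $\Def^0(\omega)$, the space of first order
deformations of the product. The idempotents $\pi_i$ lift uniquely to any such
deformation. The lifts determine it, and they are orthogonal for $\eta$ by
invariance. First order deformations of an orthogonal basis form a space of
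dimension $r^2-\binom r2=\binom{r+1}2$. So $\dim H_0\le\binom{r+1}2$, which forces
equality and $H_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}(1)]
Put $N_i=r+\frac12r(r-(-1)^i)$. By Lemma \ref{l:ss} and Proposition \ref{p:T},
$H^k(\omega)$ vanishes for odd $k$, and $\dim H^{2i}(\omega)\le N_i$.

Now compute in $\g(H)^+$. The twisted differential preserves cohomological degree
and adds one edge. So $H^k(\omega)$ splits according to the number of edges. The
summand with no edges is $\Def^k(\omega)$, and $\Pi$ is the projection onto it.
It therefore suffices to show that $\dim\Def^{2i}(\omega)\ge N_i$. For $i=0$ this
was proved above.

Let $i>0$, let $a\in V$, and let $u$ be an endomorphism of $V$ with
$u^*=(-1)^{i+1}u$. The classes $\kappa_i\,\omega_{g,n}(av_1,v_2,\dots,v_n)$ lie in
$\Def^{2i}(\omega)$, because $\kappa_i$ is additive. Givental's action takes
CohFTs to CohFTs \cite[\S2]{PPZ}. Its derivative along $\pm uz^i$ is an element of
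$\Def^{2i}(\omega)$ which restricts on $\mc M_{g,n}$ to
$$
\sum_j\psi_j^i\,\omega_{g,n}(v_1,\dots,uv_j,\dots,v_n).
$$
For large $g$, the classes $\kappa_i,\psi_1^i,\psi_2^i$ are independent on
$\mc M_{g,2}$, by (B). As $h$ is invertible, the sum of our two deformations
determines $a$ and $u$. The pairs $(a,u)$ form a space of dimension $N_i$.
\end{proof}

\section{The classification of solutions}

In this section $\K$ is arbitrary.

\begin{proof}[Proof of Theorem \ref{t:two}]
We may work in $\h$. Write a solution as $x=x^0+x^2+\cdots$, according to
codimension. Then $x^0$ is itself a solution. It corresponds to a TFT $\omega$,
and is constant under homotopies because $\h^{-1}=0$. Fix a semisimple $\omega$.

The solutions with this leading term, and their homotopies, are those of the
$L_\infty$ algebra $\h^{\ge1}$ twisted by $x^0$. This algebra is complete for the
filtration by codimension. Transfer its structure to its cohomology $\mf k$. We
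have $\mf k^k=H^k(\omega)$ for $k\ge2$. The master equation for an even element
of $\mf k$ takes values in odd codimensions $k\ge3$, where $\mf k^k=0$. So every
$$
y=(y^2,y^4,\dots)\in\prod_{i\ge1}H^{2i}(\omega)
$$
defines a solution $S(y)\in\g^+$. Every solution with leading term $\omega$ is
homotopic to one of these.

The transfer maps preserve codimension. So the degree $2i$ part of $\Omega(S(y))$
is $\Pi(y^{2i})$ plus a polynomial in $y^2,\dots,y^{2i-2}$. If two CohFTs with
degree zero part $\omega$ agree in degrees below $2i$, their difference in degree
$2i$ lies in $\Def^{2i}(\omega)$. By Theorem \ref{t:three}(1) and induction on
$i$, the map $y\mapsto\Omega(S(y))$ is a bijection onto the CohFTs with degree
zero part $\omega$. As $\Omega$ is a homotopy invariant, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
Here $\omega_{g,n}=c^{2g-2+n}$, which is semisimple. The space
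$\Def^{2i}(\omega)$ contains $\omega\kappa_i$ and $\omega\ch_i(\mathbb E)$. The
first is non-zero on $\cmod_{0,i+3}$, where $\mathbb E=0$. For odd $i$, Mumford's
formula \cite{Mum} says that $\ch_i(\mathbb E)$ restricts on $\mc M_{g,1}$ to a
non-zero multiple of $\kappa_i-\psi_1^i$. This is non-zero for large $g$. By
Theorem \ref{t:three}(1), these classes give a basis of $\Def^{2i}(\omega)$, with
the second omitted when $i$ is even. The exponential expressions are CohFTs, so
induction on degree proves (1).

Given $(c,a,b)$, Theorem \ref{t:two} provides a solution $S^+\in\g^+$, unique up
to homotopy. Since $\mf z$ is central, the obstruction to lifting it to $\g$ is a
class in $H^{\mathrm{odd}}(\mf z)$. This class is a homotopy invariant, and is
natural for weak equivalences and field extensions. After an extension, $S^+$
corresponds to the exponential expression placed on the one-vertex graphs of
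$\g(H)^+$, by Theorem \ref{t:two} again. That solution lifts to $\g(H)$, because
the expression also satisfies the gluing axioms for $n=0$. So the obstruction
vanishes, which proves (2).

Homotopy is the same as gauge equivalence, and gauge transformations lift from
$\g^+$ to $\g$. So $H^{\mathrm{even}}(\mf z)=\prod_gH_{\mathrm{even}}(\mc M_g)$
acts transitively on the homotopy classes above $S^+$. A gauge transformation
fixing $S^+$ is the exponential of an odd $d_{S^+}$-cocycle. It changes a lift by
the image of that cocycle under the connecting map
$$
H^{\mathrm{odd}}(\g^+,d_{S^+})\to H^{\mathrm{even}}(\mf z).
$$
The source is zero: filtering the twisted complex $\h$ by codimension reduces
this to the vanishing of $H^{\mathrm{odd}}(\omega)$. So the action is free, which
proves (3).
\end{proof}

\begin{proof}[Proof of the corollary]
The complex $\mf F^+$ is the Chevalley--Eilenberg complex of $\g^+$. In each
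weight $\chi$ we may replace it by that of $\h$. The spaces $\mc M_{0,n}/S_n$ and
$\mc M_{1,1}$ are rationally acyclic, so $\h^1=0$. The dual complex is therefore
$$
\K[c]\otimes\Sym\bigl((\h^{\ge2})^*\bigr),
$$
with a $\K[c]$-linear differential. The variable $c$ has degree zero and weight
one.

A generator of degree $k\ge2$ has weight at most $k$. For $g\ge1$ this is (A), and
for $g=0$ the weight is $k/2+1$. So setting $c=1$ identifies the weight $\chi$
part, in degrees at most $\chi$, with the Chevalley--Eilenberg cochains of the
twisted algebra $\h^{\ge2}$. The cohomology of this algebra is even, and has the
basis found in the proof of Theorem \ref{t:one}. The spectral sequence for word
length therefore degenerates, and gives the stated polynomial algebra in degrees
below $\chi$.
\end{proof}

\section{Theories which are not semisimple}\label{s:non}

\begin{proof}[Proof of Theorem \ref{t:three}(2)]
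Extend $\K$ as in section \ref{s:handle}. For any TFT, $\Def^k(\omega)$ is a
summand of $H^k(\omega)$, as we saw using $\g(H)^+$.

Let $I_{g,n}$ be the image of $H^*_c(\mc M_{g,n})$ in $H^*(\cmod_{g,n})$. Its
elements vanish on all boundary divisors. By duality, its dimension in degree
$6g-6+2n-2j$ is the rank of $H^{2j}(\cmod_{g,n})\to H^{2j}(\mc M_{g,n})$. By (B),
for large $g$ this is at least the number of partitions of $j$. So it suffices to
embed either $I_{g,1}$ or $I_{g,0}$ in $\Def^*(\omega)$, for all $g\ge2$.

The algebra $V$ is a product of local unital algebras and a nilpotent algebra.
If the nilpotent factor is non-zero, choose $s\neq0$ with $sV=0$. For
$y\in I_{g,1}$, take $y\otimes s$ as the $(g,1)$ component, and zero for all
others. Both sides of each linearised axiom vanish.

Otherwise some local factor is not a field. Choose $s$ in its socle so that
$\epsilon=\eta(s,-)$ is the residue homomorphism. Then $\eta(s,s)=0$, and
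$\epsilon(h)=0$, this being the trace of multiplication by $s$. For
$y\in I_{g,0}$, take $\varphi^*y\otimes s^{\otimes n}$ as the $(g,n)$ component,
where $\varphi:\cmod_{g,n}\to\cmod_g$ is the forgetful map. Take zero in all other
genera. Along a divisor of $\cmod_{g,n}$ with a rational tail, the linearised
axiom holds because $\epsilon$ is multiplicative. Along every other divisor both
sides vanish, since $y$ is zero on the boundary and $\eta(s,s)=\epsilon(h)=0$.
\end{proof}

\begin{proposition}\label{p:counter}
Suppose $V$ has an isotropic subspace of dimension five. Then there is a solution
$S$ with $\Omega(S)=0$ whose image in $\g^+$ is not homotopic to zero.
\end{proposition}

\begin{proof}
Let $u_1,\dots,u_5$ be a basis of the subspace. Let $z$ be an equivariant cycle
representing a non-zero class in $H_2(\mc M_{0,5})\cong\K^6$, and put
$S=z\otimes u_1\otimes\cdots\otimes u_5$. Isotropy gives $\tr S=\{S,S\}=0$, so $S$
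is a solution. We have $\Omega(S)=0$, because $H^2(\cmod_{0,5})$ is spanned by
boundary divisors.

In the quotient of $\h$ by the terms of positive genus, the unary operation
vanishes, since $\tr$ raises the genus. By induction on $n$, a homotopy starting
at zero therefore stays at zero in this quotient. But the $(0,5)$ component of
$S$ in $\h$ is $[z]\otimes u_1\otimes\cdots\otimes u_5$. This is non-zero in the
coinvariants, as the $u_i$ are linearly independent.
\end{proof}

\end{document}
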